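\documentclass{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\F}{{\mathbb F}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\wt}{\operatorname{wt}}

\title{Spectral sets tile $\F_2^8$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that every spectral subset of $\F_2^8$ tiles by translations, and that the tiling set can be taken to be a subspace. We also show that eight is the largest dimension in which the latter statement is true. The proof needs no computer and no classification of Hadamard matrices, and it covers all smaller dimensions as well.
\end{abstract}

\section{Introduction}

Let $\F_2^d$ be the space of binary vectors of length $d$, and write $\chi_a(x):=(-1)^{a\cdot x}$ for its characters.

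\begin{definition}
A nonempty set $E\subset\F_2^d$ is \emph{spectral} if, for some $A\subset\F_2^d$, the characters $\chi_a$, $a\in A$, restrict to an orthogonal basis of $L^2(E)$. In that case $(E,A)$ is a \emph{spectral pair}.
\end{definition}

\begin{definition}
A set $E\subset\F_2^d$ \emph{tiles} if the translates $E+t$, with $t$ in some \emph{tiling set} $T$, partition $\F_2^d$. If $T$ can be chosen to be a subspace, we call $E$ a \emph{graph}. In suitable coordinates, $E$ is then the graph of a map $\F_2^k\to\F_2^{d-k}$.
\end{definition}

Fuglede \cite{Fug} conjectured that the spectral sets of $\R^d$ are exactly its translational tiles. Tao \cite{Tao} found the first counterexample by working in a vector space over a finite field. Later counterexamples, from \cite{KM} to the recent planar ones \cite{Zha}, also come from finite groups. In $\F_p^d$ the conjecture is true for $d\le2$ \cite{IMP}. For odd $p$, spectral sets need not tile once $d\ge4$ \cite{Aten,FS,Mat}. In between, Fallon, Mayeli and Villano \cite{FMV} proved the conjecture in $\F_5^3$ and $\F_7^3$.

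For $p=2$ the threshold is higher. Ferguson and Sothanaphan \cite{FS} showed that $\F_2^{10}$ contains a spectral set that does not tile. They verified the conjecture for $d\le6$, using a computer for $d=5,6$, and left $d=7,8,9$ open. Kadowaki \cite{Kad} recently settled $d=7$ by a computer search through the classification of Hadamard matrices of order $32$. For spectral sets in $\F_2^8$ he left open the sizes $32$ and $64$, noting that for the second of these no classification is available. Our main result settles this problem.

\begin{theorem}\label{thm:main}
For $d\le8$, every spectral subset of $\F_2^d$ is a graph. In particular, every spectral subset of $\F_2^8$ tiles. There is a spectral subset of $\F_2^9$ that is not a graph.
\end{theorem}

The size $64$ is a case of the following result, which holds in every dimension. It was previously known with $2^{d-1}$ in place of $2^{d-2}$ \cite{Aten}.

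\begin{theorem}\label{thm:dense}
Every spectral subset of $\F_2^d$ with at least $2^{d-2}$ elements is a graph.
\end{theorem}

Our strategy comes from \cite{FMV}. There, the directions missed by one member of a spectral pair limit how much of the pair can lie in a line or a plane. A projection, Plancherel's identity and a count of directions then finish the argument. We follow the same plan, but over $\F_2$ it needs different input. A third moment calculation supplies a whole plane of missed directions. Projecting along this plane gives a balanced Boolean function, and the odd linear relations in its Fourier support provide the bound on concentration.

In Section \ref{sec:prelim} we set up notation and reduce to pairs that span the space. Section \ref{sec:aux} contains lemmas valid in every dimension and the proof of Theorem \ref{thm:dense}. In Section \ref{sec:seven} we study the projection and obtain the case $d=7$ as a corollary. Section \ref{sec:eight} treats $d=8$, and Section \ref{sec:nine} gives the example in dimension nine.

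We do not consider the implication from tiling to spectrality. Nor do we decide whether all spectral sets tile $\F_2^9$, which is now the only binary dimension where this is unknown. Corollary \ref{cor:nine} shows that a counterexample there would have $32$, $48$ or $64$ elements. By Theorem \ref{thm:main}, a proof for $d=9$ would have to produce tiling sets that are not subspaces.

\section{Preliminaries and Notation}\label{sec:prelim}

We identify sets with their indicator functions. A \emph{direction} is a nonzero vector, and $E$ \emph{determines} the directions $e+e'$, where $e,e'\in E$ are distinct. A \emph{plane} is a two-dimensional linear subspace. A set of directions is said to \emph{contain} a subspace if it contains all of its nonzero vectors. We will often use the following remark. If a set $S$ of directions in a vector space $Y$ contains no plane, then $S$ and $S+s$ are disjoint for $s\in S$, and so
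\begin{equation}\label{eq:half}
|S|\le |Y|/2.
\end{equation}

For a function $f$ and a set $A$ we put
\[
\hat f(\xi):=2^{-d}\sum_x f(x)\chi_\xi(x),\qquad
W_A(\xi):=\sum_{a\in A}\chi_\xi(a),\qquad
N_A:=\{\xi\ne0 \mid W_A(\xi)\ne0\}.
\]
Orthogonality of characters gives, for any vectors $t,b$ and any subspace $U$,
\begin{align}
\sum_x W_A(x)W_A(x+t)&=2^d\,W_A(t),\label{eq:conv}\\
|A\cap(b+U^\perp)|&=\frac1{|U|}\sum_{u\in U}\chi_u(b)W_A(u).\label{eq:cells}
\end{align}
The case $t=0$ of \eqref{eq:conv} is Plancherel's identity. We call the sets $A\cap(b+U^\perp)$ the \emph{$U$-cells} of $A$.

The pair $(E,A)$ is spectral exactly when $H=(\chi_a(e))_{e\in E,a\in A}$ is a square matrix with orthogonal columns. Its rows are then orthogonal too. Thus $(A,E)$ is also spectral, $E$ determines no direction in $N_A$, and $A$ determines no direction in $N_E$. Either set may be translated without affecting these properties. The first lemma is an immediate consequence.

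\begin{lemma}\label{lem:pack}
Let $(E,A)$ be a spectral pair, and suppose $N_A$ contains a subspace $U$. Then $E$ has at most one point in each coset of $U$. If moreover $|E||U|=2^d$, then $E$ is a graph.
\end{lemma}

Call a spectral pair \emph{full} if neither set lies in an affine hyperplane. The following reduction is standard; compare \cite{Aten,Kad}.

\begin{lemma}\label{lem:full}
Let $(E,A)$ be a spectral pair in $\F_2^d$ that is not full. Then there is a spectral set $E'\subset\F_2^{d-1}$ such that $E$ is a graph whenever $E'$ is.
\end{lemma}

\begin{proof}
We may assume $0\in E\cap A$. If $E$ lies in a hyperplane $Y$, then $E$ is spectral in $Y$ by restriction of characters. A tiling subspace $T\subset Y$ extends to the tiling subspace $T+\langle v\rangle$, where $v\notin Y$.

If $A\subset v^\perp$ for a direction $v$, the characters $\chi_a$ descend to $\F_2^d/\langle v\rangle$. They separate the points of $E$, so $E$ maps injectively onto a spectral set $E'$ in this quotient. The preimage of a tiling subspace for $E'$ is a tiling subspace for $E$.
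\end{proof}

\section{Auxiliary Lemmas in $\F_2^d$}\label{sec:aux}

We first show that a sparse set has many planes in its Fourier support.

\begin{lemma}\label{lem:third}
Suppose $f\colon\F_2^d\to\{0,1,2,\dots\}$ has mean $\alpha$ with $0<\alpha<1/2$. Then the support of $\hat f$ contains a plane.
\end{lemma}

\begin{proof}
For every integer $k\ge0$ we have
\[
k^3-3\alpha k^2-(1-3\alpha)k=k(k-1)(k+1-3\alpha)\ge0.
\]
Writing $\mathbb E$ for the mean, we obtain
\[
\mathbb E(f-\alpha)^3=\mathbb E(f^3-3\alpha f^2)+2\alpha^3
\ge(1-3\alpha)\alpha+2\alpha^3=\alpha(1-\alpha)(1-2\alpha)>0.
\]
The left side is the sum of $\hat f(x)\hat f(y)\hat f(z)$ over all triples of directions with $x+y+z=0$. Some term of this sum is therefore nonzero.
\end{proof}

\begin{corollary}\label{cor:plane}
If $0<|A|<2^{d-1}$, then $N_A$ contains a plane. If $0<|A|<2^{d-2}$, then $N_A\cap\gamma^\perp$ contains a plane for every direction $\gamma$.
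\end{corollary}

\begin{proof}
Apply Lemma \ref{lem:third} to $A(x)$ and to $A(x)+A(x+\gamma)$. The Fourier transform of the second function equals $2\hat A$ on $\gamma^\perp$ and vanishes elsewhere.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dense}]
Let $(E,A)$ be a spectral pair. The case $E=\F_2^d$ is trivial. If $2^{d-1}\le|E|<2^d$, then $N_A$ is nonempty and so contains a subspace $U$ of size two. If $2^{d-2}\le|E|<2^{d-1}$, then $N_A$ contains a plane $U$ by Corollary \ref{cor:plane}. In both cases $|E||U|\ge2^d$. Lemma \ref{lem:pack} forces equality and shows that $E$ is a graph.
\end{proof}

The next lemma expresses the well known fact that a Hadamard matrix of order divisible by eight spans a doubly even code.

\begin{lemma}\label{lem:even}
Let $(E,A)$ be a full spectral pair of size $n$, where $8\mid n$. Then $d\le n/2-1$, and all values of $W_A$ and $W_E$ are divisible by $8$. Moreover, for every $x\in\F_2^d$ and $\epsilon\in\F_2$, the points $a\in A$ with $a\cdot x=\epsilon$ have sum zero.
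\end{lemma}

\begin{proof}
Assume $0\in E$, and put $r_x:=(a\cdot x)_{a\in A}\in\F_2^A$. Let $C$ be the code spanned by the $r_x$ and the all-one vector. By fullness, $C$ has dimension $d+1$ and is spanned by the all-one vector and the $r_e$ with $e\in E\setminus\{0\}$. By orthogonality, each such $r_e$ has weight $n/2$, and two distinct ones share $n/4$ ones. Thus the generators have weights divisible by $4$ and even overlaps.

It follows that $C$ is self-orthogonal and that all its weights are divisible by $4$. Hence $d+1\le n/2$, and $W_A(x)=n-2\wt(r_x)$ is divisible by $8$. The same holds for $W_E$ by symmetry. Finally, the indicator of $\{a\in A\mid a\cdot x=\epsilon\}$ belongs to $C$. It is therefore orthogonal to every $r_y$, which is the last claim.
\end{proof}

Kadowaki \cite{Kad} used the Smith normal form to restrict the size of a spectral set. We give a variant of his argument, which also excludes the size $96$ in dimension nine. Put $B(k):=\sum_{0\le j\le k}\binom dj$, so that $B(-1)=0$.

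\begin{lemma}\label{lem:smith}
If $\F_2^d$ contains a spectral set of size $n=2^sm$ with $m$ odd, then
\[
n\le B(\lfloor s/2\rfloor)+B(\lceil s/2\rceil-1).
\]
\end{lemma}

\begin{proof}
Let $H$ be the matrix of a spectral pair of size $n$, and let $2^{s_1},\dots,2^{s_n}$ be the $2$-parts of its invariant factors. Since $nH^{-1}=H^{\mathsf T}$, the multiset of the $s_i$ is invariant under $s_i\mapsto s-s_i$. Consequently
\[
n=\#\{i\mid s_i\le s/2\}+\#\{i\mid s_i<s/2\}.
\]
Regarding coordinates as the integers $0$ and $1$, we have
\begin{equation}\label{eq:expand}
\chi_a(e)=\prod_{i=1}^d(1-2a_ie_i)=\sum_{S\subset\{1,\dots,d\}}(-2)^{|S|}\prod_{i\in S}a_i\prod_{i\in S}e_i.
\end{equation}
So modulo $2^{k+1}$ the columns of $H$ lie in a group with $B(k)$ generators. Hence at most $B(k)$ of the $s_i$ are $\le k$, and the lemma follows.
\end{proof}

\begin{corollary}\label{cor:cases}
Let $d\le9$, and let $(E,A)$ be a full spectral pair in $\F_2^d$ such that $E$ is not a graph. Then $(|E|,d)$ is one of
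\[
(16,7),\quad(32,8),\quad(32,9),\quad(48,9),\quad(64,9).
\]
\end{corollary}

\begin{proof}
Write $n=|E|=2^sm$ with $m$ odd. By Theorem \ref{thm:dense}, $n<2^{d-2}\le128$.

If $m\ge3$, then $s\le5$. For $s=0,1,\dots,5$, Lemma \ref{lem:smith} bounds $n$ by $1$, $2$, $11$, $20$, $56$, $92$ respectively. Since $n\ge3\cdot2^s$, only $n=48$ is possible. For $d\le8$ and $s=4$ the bound is at most $46$, so in this case $d=9$.

If $m=1$, then $n\le2^{d-3}$. Fullness gives $d\le n-1$, which rules out $n\le4$. For $n\ge8$, Lemma \ref{lem:even} gives $d\le n/2-1$. This rules out $n=8$, and it forces $d=7$ when $n=16$.
\end{proof}

\section{A Projection and the case $d=7$}\label{sec:seven}

We now turn to spectral sets of density $1/8$. Call a set $\Sigma$ of directions \emph{one-sided} if there is a vector $z$ with $\gamma\cdot z=1$ for all $\gamma\in\Sigma$.

\begin{lemma}\label{lem:project}
Let $(E,A)$ be a spectral pair with $|E|=2^{d-3}$, and let $U$ be a plane contained in $N_A$. Let $g_U$ equal $1$ on $E+U$ and $-1$ elsewhere. Then $\hat g_U$ has support $N_E\cap U^\perp$, where it equals $W_E/|E|$. If this support is one-sided, then $E$ is a graph.
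\end{lemma}

\begin{proof}
By Lemma \ref{lem:pack} the four translates $E+u$, $u\in U$, are disjoint. So $g_U(x)=2\sum_{u\in U}E(x+u)-1$, which gives the formula for $\hat g_U$. If $\gamma\cdot z=1$ on the support of $\hat g_U$, then $g_U(x+z)=-g_U(x)$ for all $x$. This means that $E+U$ and $E+U+z$ partition the space, so $U+\langle z\rangle$ is a tiling set for $E$.
\end{proof}

The following lemma describes what happens when the support is not one-sided.

\begin{lemma}\label{lem:boolean}
Suppose $g\colon\F_2^d\to\{1,-1\}$ has mean zero and $4\hat g$ is integer valued. Suppose also that the support $\Sigma$ of $\hat g$ is not one-sided. Then:
\begin{enumerate}
\item[(a)] $|\hat g(\gamma)|\le1/2$ for every $\gamma$;
\item[(b)] $|\hat g(\gamma)|=1/4$ for some $\gamma$;
\item[(c)] for every direction $\sigma$, the set $\Sigma$ contains a plane that does not contain $\sigma$.
\end{enumerate}
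\end{lemma}

\begin{proof}
(a) Suppose $|\hat g(\gamma)|\ge3/4$. Then $\pm g\chi_\gamma=1-2D$ for a set $D$ of density $0$ or $1/8$. The function $8\hat D$ is integer valued and bounded by $1$ in absolute value. So if $D$ is nonempty, $\hat D$ is supported exactly on the subspace of those $\xi$ for which $\chi_\xi$ is constant on $D$. Whether or not $D$ is empty, $\Sigma$ is thus a coset of a subspace. Since $0\notin\Sigma$, it is one-sided, a contradiction.

(b) The linear system $\gamma\cdot z=1$, $\gamma\in\Sigma$, has no solution. Hence there is a relation
\[
\gamma_1+\dots+\gamma_k=0,\qquad \gamma_i\in\Sigma,\quad k\text{ odd}.
\]
Choose it with $k$ minimal, and note that $k\ge3$. No nonempty proper subfamily has sum zero, since either it or its complement would give a shorter odd relation.

Let $R$ be the span of the $\gamma_i$. Every element of $R$ is the sum of an even number $j\le k-1$ of the $\gamma_i$. If that element is in $\Sigma$, we get an odd relation of length $j+1$, so $j=k-1$. Therefore $\Sigma\cap R=\{\gamma_1,\dots,\gamma_k\}$. Averaging $g$ over the coset $x+R^\perp$ now gives
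\[
\Big|\sum_{i=1}^k\hat g(\gamma_i)\chi_{\gamma_i}(x)\Big|\le1\qquad\text{for all }x.
\]
As $x$ varies, $(\chi_{\gamma_i}(x))_i$ runs through all sign vectors with product $1$. Because $k$ is odd, one of the two vectors $\pm(\operatorname{sgn}\hat g(\gamma_i))_i$ has product $1$. We conclude that
\[
\sum_{i=1}^k|\hat g(\gamma_i)|\le1.
\]
Each term is a positive multiple of $1/4$. So $k=3$, and some term equals $1/4$.

(c) We have just shown that $\Sigma$ contains a plane. If it contains $\sigma$, write it as $\{0,\sigma,\gamma,\gamma'\}$. From $g^2=1$ we get $\sum_\beta\hat g(\beta)\hat g(\beta+\gamma)=0$. The terms $\beta=\sigma$ and $\beta=\gamma'$ are equal and nonzero. Hence there is some $\beta\notin\{\sigma,\gamma'\}$ with $\beta,\beta+\gamma\in\Sigma$. The plane $\{0,\gamma,\beta,\beta+\gamma\}$ has the required property.
\end{proof}

\begin{corollary}\label{cor:seven}
For $d\le7$, every spectral subset of $\F_2^d$ is a graph.
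\end{corollary}

\begin{proof}
By Lemma \ref{lem:full} and Corollary \ref{cor:cases}, it is enough to treat a full pair $(E,A)$ of size $16$ in $\F_2^7$. Choose a plane $U$ in $N_A$ by Corollary \ref{cor:plane}. By Lemmas \ref{lem:even} and \ref{lem:project}, all values of $\hat g_U$ are multiples of $1/2$. Lemma \ref{lem:boolean}(b) shows that its support is one-sided, so $E$ is a graph.
\end{proof}

\section{The case $d=8$}\label{sec:eight}

By Lemma \ref{lem:full} and Corollaries \ref{cor:cases} and \ref{cor:seven}, only full pairs of size $32$ remain. Until the end of this section we assume that \emph{$(E,A)$ is a full spectral pair of size $32$ in $\F_2^8$ and $E$ is not a graph}, and we seek a contradiction. Put
\[
c:=W_A/8,\qquad w:=W_E/8.
\]
These functions are integer valued by Lemma \ref{lem:even}, and $c(0)=w(0)=4$. For every plane $U$ in $N_A$, Lemma \ref{lem:project} shows that $g_U$ satisfies the hypotheses of Lemma \ref{lem:boolean}, with $4\hat g_U=w$ on $U^\perp\setminus\{0\}$.

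\begin{lemma}\label{lem:w}
We have $|w(\gamma)|\le2$ for every direction $\gamma$, and $w$ takes an odd value.
\end{lemma}

\begin{proof}
By Corollary \ref{cor:plane} there is a plane $U$ in $N_A$ with $\gamma\in U^\perp$. Apply parts (a) and (b) of Lemma \ref{lem:boolean} to $g_U$.
\end{proof}

Next comes the bound on concentration.

\begin{lemma}\label{lem:conc}
Let $U$ be a plane contained in $N_A$. Then every $U$-cell of $A$ has at most $16$ points. If some cell has $16$ points, then each of the four cells has sum zero.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:boolean}(c), $N_E\cap U^\perp$ contains a plane $\Phi$. A coset $b+U^\perp$ is a union of $16$ cosets of $\Phi$. By Lemma \ref{lem:pack}, applied to the pair $(A,E)$, each of these has at most one point of $A$. This proves the first claim.

Suppose a cell has $16$ points, and let $\sigma$ be their sum. Modulo $\Phi$ these points fill an affine space of dimension four, so $\sigma\in\Phi$. This holds for every choice of $\Phi$, so $\sigma=0$ by Lemma \ref{lem:boolean}(c). The union of any two cells has the form $\{a\in A\mid a\cdot u=\epsilon\}$ and has sum zero by Lemma \ref{lem:even}. Hence all four cells have the same sum.
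\end{proof}

For any plane $U=\{0,u_1,u_2,u_3\}$, formula \eqref{eq:cells} says that the $U$-cells have sizes
\begin{equation}\label{eq:sizes}
8+2\big(\epsilon_1c(u_1)+\epsilon_2c(u_2)+\epsilon_3c(u_3)\big),
\end{equation}
where $\epsilon_i$ is the value of $\chi_{u_i}$ on the cell. All four sign triples with $\epsilon_1\epsilon_2\epsilon_3=1$ occur. If $|c(t)|=2$, we write
\[
A_t:=\{a\in A\mid \chi_t(a)c(t)<0\},
\]
which is a set of eight points.

\begin{corollary}\label{cor:four}
If $N_A$ contains the plane $\{0,u_1,u_2,u_3\}$, then
\begin{equation}\label{eq:four}
|c(u_1)|+|c(u_2)|+|c(u_3)|\le4.
\end{equation}
Moreover, at most four directions $t$ satisfy $|c(t)|=2$.
\end{corollary}

\begin{proof}
Let $L$ be the left side of \eqref{eq:four}. By \eqref{eq:sizes}, some cell has size $8+2L$ or $8-2L$, according to the sign of $c(u_1)c(u_2)c(u_3)$. Cell sizes lie between $0$ and $16$, so $L\le4$.

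Now let $t\ne t'$ satisfy $|c(t)|=|c(t')|=2$. Then $c(t+t')=0$ by \eqref{eq:four}, and \eqref{eq:sizes} gives $|A_t\cap A_{t'}|=8+2(-2-2)=0$. A set of $32$ points has at most four disjoint subsets of size eight.
\end{proof}

In fact there are no such directions at all.

\begin{lemma}\label{lem:flat}
We have $|c(t)|\le1$ for every direction $t$.
\end{lemma}

\begin{proof}
Suppose $|c(t)|\ge2$. Identity \eqref{eq:conv} reads $\sum_xc(x)c(x+t)=32c(t)$, and the terms $x=0$ and $x=t$ contribute $8c(t)$. Summing over the nonzero classes $\bar x=\{x,x+t\}$ of $\F_2^8/\langle t\rangle$, we get
\begin{equation}\label{eq:triangles}
\sum_{\bar x\ne0}c(t)c(x)c(x+t)=12c(t)^2.
\end{equation}
Let $M$ be the set of classes whose term is nonzero, and $M^+$ the set of those whose term is positive. Since $M$ is nonempty, \eqref{eq:four} gives $|c(t)|=2$, and $|c(x)|=|c(x+t)|=1$ for all $\bar x\in M$. Every nonzero term of \eqref{eq:triangles} is thus $\pm2$, and
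\[
|M^+|\ge24.
\]
On the other hand, $M$ contains no plane of $\F_2^8/\langle t\rangle$. The preimage of such a plane would be a three-dimensional subspace contained in $N_A$, and $E$ would be a graph by Lemma \ref{lem:pack}.

We claim that $A_t$ is an affine subspace. Consider the bilinear form
\[
\beta(x,y):=\sum_{a\in A_t}(a\cdot x)(a\cdot y)\in\F_2,
\]
and let $R$ be its radical. The points of $A_t$ have sum zero by Lemma \ref{lem:even}. It follows that $\beta$ is alternating, so $R$ has even codimension, and also that $t\in R$.

Let $\bar x\in M^+$ and $U=\langle t,x\rangle$. By \eqref{eq:sizes} the $U$-cells have sizes $16,8,4,4$, and the two cells of size four make up $A_t$. By Lemma \ref{lem:conc} each of them has sum zero. One of them is $\{a\in A_t\mid a\cdot x=1\}$, so $x\in R$. Thus $M^+\subset R/\langle t\rangle$. If $R\ne\F_2^8$, then $|R/\langle t\rangle|\le32$, and \eqref{eq:half} gives $|M^+|\le16$, which is false.

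So $\beta=0$. The restrictions to $A_t$ of the affine functions $\F_2^8\to\F_2$ therefore form a self-orthogonal code of length eight, which has dimension at most four. Hence the affine span of $A_t$ has dimension at most three. As $|A_t|=8$, the set $A_t$ is a coset of a three-dimensional subspace $P$, proving the claim.

Put $Y:=P^\perp$, a five-dimensional subspace containing $t$, and let $\epsilon$ be the sign of $c(t)$. Then $\chi_t$ equals $-\epsilon$ on $A_t$ and $\epsilon$ on the rest of $A$. For $y\in Y$ this gives
\[
c(y)-\epsilon c(y+t)=\tfrac14W_{A_t}(y)=\pm2.
\]
By \eqref{eq:half}, at most eight of the fifteen nonzero classes of $Y/\langle t\rangle$ belong to $M$. In each of the other classes $c$ vanishes at one vector, and so equals $\pm2$ at the other. This produces at least seven directions with $|c|=2$, contrary to Corollary \ref{cor:four}.
\end{proof}

\subsection{A Plancherel calculation}

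Lemma \ref{lem:flat} forces $A$ to determine many directions, and this leaves too little room for $N_E$.

\begin{corollary}\label{cor:eight}
Every spectral subset of $\F_2^8$ is a graph.
\end{corollary}

\begin{proof}
We complete the contradiction. Plancherel's identity gives
\[
\sum_{x\ne0}c(x)^2=\sum_{\gamma\ne0}w(\gamma)^2=\frac{256\cdot32}{64}-16=112.
\]
By Lemma \ref{lem:flat}, it follows that $\sum_xc(x)^4=4^4+112=368$.

For a direction $\gamma$, let $m(\gamma)$ be the number of unordered pairs of points of $A$ with sum $\gamma$. Then $\sum m(\gamma)=\binom{32}2=496$. Applying Plancherel's identity to the convolution $A*A$, we find
\[
32^2+4\sum_{\gamma\ne0}m(\gamma)^2=\frac1{256}\sum_xW_A(x)^4=16\cdot368.
\]
Hence $\sum m(\gamma)^2=1216$. Let $\Delta$ be the number of directions determined by $A$. Summing the inequality $(m(\gamma)-2)(m(\gamma)-3)\ge0$ over these directions yields
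\[
1216-5\cdot496+6\Delta\ge0,
\]
so $\Delta\ge211$. None of these directions is in $N_E$, and therefore $|N_E|\le255-211=44$.

Let $n_j$ be the number of directions with $|w|=j$. By Lemma \ref{lem:w},
\[
n_1>0,\qquad n_1+4n_2=112,\qquad n_1+n_2\le44.
\]
Thus $3n_1\le4\cdot44-112=64$, and $0<n_1\le21$.

Finally, summing \eqref{eq:expand} over $E$ writes $W_E$ as a multilinear integer polynomial on $\{0,1\}^8$ whose coefficients of degree at least four are divisible by $16$. All values of $W_E$ are divisible by $8$, so by M\"obius inversion all its coefficients are too. Hence $w\bmod2$ is a polynomial over $\F_2$ of degree at most three, and it takes the value $1$ exactly $n_1$ times. A nonzero polynomial function of degree at most $r$ on $\F_2^d$ takes the value $1$ at least $2^{d-r}$ times \cite[Chapter 13, Theorem 3]{MS}. So $n_1\ge32$, a contradiction.
\end{proof}

\section{The case $d=9$}\label{sec:nine}

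We now drop the assumption of Section \ref{sec:eight}. Lemma \ref{lem:full} and Corollaries \ref{cor:cases} and \ref{cor:eight} give the following.

\begin{corollary}\label{cor:nine}
A spectral subset of $\F_2^9$ that is not a graph has $32$, $48$ or $64$ elements.
\end{corollary}

It remains to show that such a set exists. We stack several sets with a common spectrum in parallel layers, a device that goes back to \cite{KM,FMM}.

\begin{lemma}\label{lem:example}
There is a spectral set of size $64$ in $\F_2^9$ that tiles but is not a graph.
\end{lemma}

\begin{proof}
Let $V$ be the space of even weight vectors in $\F_2^8$, taken modulo the all-one vector. On this six-dimensional space, $q(x):=\wt(x)/2\bmod2$ is a nondegenerate quadratic form. Its nonzero zeros are the $35$ classes of weight four, so it is hyperbolic.

The Klein correspondence identifies these zeros with the lines of the projective space $PG(3,2)$. The lines through a point $p$, together with $0$, form a three-dimensional subspace $H_p\subset V$. Likewise the lines in a projective plane $\pi$ give a three-dimensional subspace $H_\pi$. If $p\notin\pi$, then $H_p\cap H_\pi=\{0\}$, and so $H_p+H_\pi=V$.

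Let $\pi_0,\pi_1,\pi_2$ be the projective planes through a line $\ell$, and let $p_1,\dots,p_4$ be the points of $\pi_0\setminus\ell$. No $p_i$ lies in $\pi_1$ or $\pi_2$. Every line meets $\pi_0$, so it passes through some $p_i$ or lies in $\pi_1$ or $\pi_2$. Thus the six subspaces $H_{p_i}$, $H_{\pi_1}$, $H_{\pi_2}$ cover the zeros of $q$.

Let $D\subset\F_2^3$ consist of $0$ and the three standard basis vectors. For $u\in D$ let $K_u$ be $H_{\pi_1}$ or $H_{\pi_2}$, using both. For the four vectors $u\notin D$ let $K_u$ run through the $H_{p_i}$. Define
\[
E:=\bigcup_{u\in\F_2^3}K_u\times\{u\}\subset V\times\F_2^3\cong\F_2^9.
\]

Consider the eight characters $x\mapsto(-1)^{x_1+x_i}$ of $V$, where $1\le i\le8$. Distinct points of $K_u$ differ by a class of weight four. So the $8\times8$ matrix of these characters on $K_u$ has orthogonal rows, and hence orthogonal columns. Their products with the eight characters of $\F_2^3$ are therefore $64$ orthogonal characters on $E$, and $E$ is spectral.

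For each $z\ne0$ we have $D+z\ne D$, because the points of $D$ have nonzero sum. So there is $u\in D$ with $u+z\notin D$, and then $K_u+K_{u+z}=V$. Consequently the directions not determined by $E$ are exactly the vectors $(x,0)$ with $q(x)=1$.

A tiling subspace for $E$ would thus be a three-dimensional subspace of $V$ on which $q$ has no nontrivial zero. This is impossible by the Chevalley--Warning theorem. However, let $T\subset V$ consist of $0$ and the seven vectors of weight two with first coordinate $1$. Distinct points of $T$ differ by a vector of weight two, so $T\times\{0\}$ is a tiling set for $E$.
\end{proof}

Theorem \ref{thm:main} follows from Corollaries \ref{cor:seven} and \ref{cor:eight} and Lemma \ref{lem:example}.

\end{document}
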